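\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\newcommand{\ZT}{\mathbb T}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZI}{\mathbb I}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\OSC}{OSC}

\begin{document}

\title[Fatou's theorem for general kernels]{Fatou's theorem for general kernels: Orlicz spaces and arbitrary approach regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\varphi_r\}$ be an approximation of identity on the circle. For every Orlicz space, from $L^1$ to $L^\infty$, we find a necessary and sufficient condition for almost everywhere convergence of $\varphi_r*f(x+\theta)$ within $|\theta|\le\lambda(r)$. The kernels need not be positive or monotone. For monotone kernels we then allow approach regions of any shape, and obtain geometric criteria for convergence in $L^\infty$ and in $L^{p,1}$, $1<p<\infty$. They determine the critical exponent of every region. Finally we prove that no geometric criterion exists in $L^p$, for any $1\le p<\infty$: for the square root of the Poisson kernel, a $C^1$ change of the angular variable can turn a region of almost everywhere convergence into a region of everywhere divergence.
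\end{abstract}
\maketitle

\section{Introduction}
The study of approach regions begins with the following result \cite{Fat}.
\begin{OldTheorem}[Fatou, 1906]
The Poisson integral of $f\in L^1(\ZT)$ tends nontangentially to $f(x)$ at almost every point $e^{ix}$.
\end{OldTheorem}
Littlewood \cite{Lit} showed that a tangential curve cannot take the place of the cone. Tangential sequences sometimes can, as was discovered in \cite{NS}.
\begin{OldTheorem}[Nagel and Stein, 1984]\label{B}
Let $\Omega$ be a subset of the unit disc whose only limit point on the circle is $1$. Suppose that the $h$-neighbourhood of $\{\arg z:\,z\in\Omega,\ 1-|z|\le h\}$ has measure $O(h)$. Then the Poisson integral of $f\in L^1(\ZT)$ tends to $f(x)$ along $e^{ix}\Omega$ for almost every $x$.
\end{OldTheorem}
This condition is also necessary for the corresponding weak type inequality. Bellow, Jones and Rosenblatt \cite{BJR} proved the ergodic counterpart, together with divergence for characteristic functions when the condition fails. Other kernels admit wider regions, which depend on the function space. For the square root of the Poisson kernel this was studied by Sj\"ogren \cite{Sj}, R\"onning \cite{Ron}, Katkovskaya and Krotov \cite{KK}, and Brundin \cite{Bru1,Bru2}, whose second paper treats two classes of Orlicz spaces.

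We use the setting of Karagulyan and Safaryan \cite{KS1}. Bounded measurable real functions $\varphi_r$, $0<r<1$, on $\ZT=\ZR/2\pi\ZZ$ form an \emph{approximation of identity} (AI) if
\begin{enumerate}
\item[1)] $\int_\ZT\varphi_r(t)\,dt\to1$ as $r\to1$;
\item[2)] $\varphi_r^*(x)=\sup_{|x|\le|t|\le\pi}|\varphi_r(t)|\to0$ as $r\to1$, for $0<|x|<\pi$;
\item[3)] $C_\varphi=\sup_r\|\varphi_r^*\|_1<\infty$.
\end{enumerate}
An AI is \emph{regular} if each $\varphi_r$ is nonnegative, nondecreasing on $[-\pi,0]$ and nonincreasing on $[0,\pi]$. We put
\[
\Phi_r(x,f)=\int_\ZT\varphi_r(x-t)f(t)\,dt .
\]
An \emph{approach region} is a family $\Omega$ of nonempty sets $\Omega(r)\subset[-\pi,\pi]$ such that $\sup_{\theta\in\Omega(r)}|\theta|\to0$ as $r\to1$. We call it a \emph{Fatou region} for a space $X$ if every $f\in X$ satisfies
\begin{equation}\label{conv}
\lim_{r\to1}\sup_{\theta\in\Omega(r)}|\Phi_r(x+\theta,f)-f(x)|=0
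\end{equation}
for almost every $x$. If $\Omega(r)=[-\lambda(r),\lambda(r)]$, where $0<\lambda(r)\to0$, then \eqref{conv} is called $\lambda(r)$-convergence. The main theorem of \cite{KS1} contains the following statement. A sign restriction in its necessity part was removed in \cite{Saf2}.
\begin{OldTheorem}[Karagulyan and Safaryan, 2013]\label{C}
Almost everywhere $\lambda(r)$-convergence holds for all $f\in L^1(\ZT)$ if and only if $\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty<\infty$.
\end{OldTheorem}
The same paper gives a criterion in $L^\infty$ for even regular kernels. In $L^p$, with $1/p+1/q=1$, the bound $\lambda(r)\|\varphi_r\|_q^p=O(1)$ is sufficient. This was shown by M.~Carlsson \cite{Car} for positive kernels with regular level sets, and by Safaryan \cite{Saf1} in general. Safaryan proved sharpness under an additional hypothesis and left the general case open. Later Karagulyan, Katkovskaya and Krotov \cite{KKK} gave exact conditions in $L^p$ on metric measure spaces. The case $1<p<\infty$ of Corollary \ref{CLp} below may overlap with their work, and we claim no priority for it.

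We first extend Theorem \ref{C} to all Orlicz spaces, with no hypothesis beyond 1)--3). If $\tPsi$ is the complementary function of $\Psi$, the necessary and sufficient condition in $L^\Psi$ is
\[
\lim_{\delta\to0}\limsup_{r\to1}\frac1{\delta\lambda(r)}\int_\ZT\tPsi\big(\delta\lambda(r)|\varphi_r(t)|\big)\,dt=0 .
\]

Theorem \ref{B} suggests a broader problem: to describe geometrically \emph{all} Fatou regions of a given kernel. In Section 3 we solve it for every regular AI in $L^\infty$ and in the Lorentz spaces $L^{p,1}$, $1<p<\infty$. This decides convergence in $L^p$ for all $p$ except one critical value. In Section 4 we show that the exception cannot be removed. For each $1\le p<\infty$, the class of Fatou regions for $L^p$ of the square root of the Poisson kernel is not invariant under $C^1$ changes of the variable $\theta$. So it has no description in terms of covering numbers or cross-section measures taken up to constants. For potential spaces, a different limitation of the Nagel--Stein theory was found by Soria and Svensson \cite{SS}.

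Throughout, $\ZI_E$ is the characteristic function of $E$, and $M$ is the uncentered Hardy--Littlewood maximal operator.

\section{Fatou type theorems: the case of Orlicz spaces}
Let $\Psi:[0,\infty)\to[0,\infty]$ be convex, finite near $0$, and positive except for $\Psi(0)=0$. The space $L^\Psi$ consists of those $f$ for which $\Psi(c|f|)\in L^1(\ZT)$ for some $c>0$. Positivity is no restriction, since $\Psi(u)+u$ defines the same space. Put
\[
\tPsi(s)=\sup_{u\ge0}\,(su-\Psi(u)).
\]
The ratio $\tPsi(s)/s$ is nondecreasing. It is at most $\eta$ when $s\le\Psi(\eta)/\eta$, so it tends to $0$ with $s$. By monotonicity, the limit
\[
\Pi_\Psi=\lim_{\delta\to0}\limsup_{r\to1}\frac1{\delta\lambda(r)}\int_\ZT\tPsi\big(\delta\lambda(r)|\varphi_r(t)|\big)\,dt
\]
exists in $[0,\infty]$.

\begin{theorem}\label{T1}
Let $\{\varphi_r\}$ be any AI, $\Pi_\Psi=0$ and $f\in L^\Psi$. Then $\Phi_r(\cdot,f)$ is $\lambda(r)$-convergent to $f(x)$ at each point $x$ such that, for some $c>0$,
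\begin{equation}\label{Leb}
\lim_{h\to0}\frac1h\int_{-h}^h\Psi\big(c|f(x+t)-f(x)|\big)\,dt=0 .
\end{equation}
Almost every point has this property.
\end{theorem}

We write $\OSC$ for the difference between the supremum and the infimum.

\begin{theorem}\label{T2}
Let $\{\varphi_r\}$ be any AI and $\Pi_\Psi>0$. Then there is $f\in L^\Psi$ such that
\[
\limsup_{r\to1}\OSC_{|\theta|\le\lambda(r)}\Phi_r(x+\theta,f)\ge\Pi_\Psi\quad\text{for every }x\in\ZT .
\]
\end{theorem}

\begin{corollary}\label{CLp}
For any AI, almost everywhere $\lambda(r)$-convergence holds for all $f\in L^p(\ZT)$ if and only if
\begin{align*}
&\limsup_{r\to1}\lambda(r)\|\varphi_r\|_q^p<\infty &&\text{when }1\le p<\infty,\ \tfrac1p+\tfrac1q=1,\\
&\lim_{\delta\to0}\limsup_{r\to1}\int_{-\delta\lambda(r)}^{\delta\lambda(r)}|\varphi_r(t)|\,dt=0&&\text{when }p=\infty .
\end{align*}
\end{corollary}

In Theorem \ref{T1} we split the integral as in \cite{Bru1,Saf1}. The periodic construction for Theorem \ref{T2} develops that of \cite{KS1}. The following lemma supplies the function to be repeated. Note that $|\varphi_r(t)|\le C_\varphi/|t|$ by 3).

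\begin{lemma}\label{Lbump}
Let $0<\eps<\Pi_\Psi$ and $\eta>0$. There are values of $r$ arbitrarily close to $1$ for which some bounded function $g$, vanishing outside $[-\eta\lambda(r),\eta\lambda(r)]$, satisfies
\[
\int\varphi_rg=\eps,\qquad\int\Psi(|g|)\le\eta\lambda(r),\qquad\int|g|\le3\eta\lambda(r).
\]
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(r)$ and $I=[-\eta\lambda,\eta\lambda]$, and fix $\eps'\in(\eps,\Pi_\Psi)$. Outside $I$ we have $\delta\lambda|\varphi_r|\le s_0=\delta C_\varphi/\eta$, and therefore
\[
\frac1{\delta\lambda}\int_{\ZT\setminus I}\tPsi(\delta\lambda|\varphi_r|)\le C_\varphi\frac{\tPsi(s_0)}{s_0}.
\]
Fix $\delta$ so small that the right side is less than $\eps'-\eps$ and $\eps\delta\le\eta\min\{1,\Psi(1)\}$. Then for some $r$ arbitrarily close to $1$,
\[
\int_I\sup_{u\ge0}\Big(u|\varphi_r(t)|-\frac{\Psi(u)}{\delta\lambda}\Big)dt>\eps .
\]
By concavity the supremum may be taken over rational $u$. Monotone convergence now gives a simple function $u(t)\ge0$, vanishing outside $I$, with
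\[
a:=\int u|\varphi_r|>\eps+\frac1{\delta\lambda}\int\Psi(u).
\]
Put $g=(\eps/a)\,u\operatorname{sgn}\varphi_r$. Then $\int\varphi_rg=\eps$, and convexity gives $\int\Psi(|g|)\le\eps\delta\lambda$. The last estimate follows from $|g|\le\ZI_I+\Psi(|g|)/\Psi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x$ satisfy \eqref{Leb}, and put $F(t)=|f(x+t)-f(x)|$ and $\lambda=\lambda(r)$. By 1), it is enough to show that $\int|\varphi_r(\theta-t)|F(t)\,dt\to0$ uniformly for $|\theta|\le\lambda$. Young's inequality gives
\[
\int_{|t|\le2\lambda}|\varphi_r(\theta-t)|F(t)\,dt\le\frac1{c\delta\lambda}\int_\ZT\tPsi(\delta\lambda|\varphi_r|)+\frac1{c\delta\lambda}\int_{-2\lambda}^{2\lambda}\Psi(cF).
\]
The right side tends to zero if we let $r\to1$ and then $\delta\to0$.

For $2\lambda<|t|\le\pi$ we have $|\varphi_r(\theta-t)|\le\varphi_r^*(t/2)$. Given $\eta>0$, Jensen's inequality and \eqref{Leb} provide $h_0$ such that $\int_{-h}^hF\le2\eta h$ for $h\le h_0$. Since $\varphi_r^*$ is even and nonincreasing in $|t|$,
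\[
\int_{-\pi}^\pi\varphi_r^*(t/2)F(t)\,dt\le2\eta C_\varphi+\varphi_r^*(h_0/2)\|F\|_1 .
\]
Together with 2), this proves convergence.

For the last assertion take $c$ with $\Psi(4c|f|)\in L^1$, and a countable dense subset $\{a_j\}$ of $\{a:\Psi(4c|a|)<\infty\}$. The functions $\Psi(2c|f-a_j|)$ are integrable. Let $x$ be a Lebesgue point of all of them, with $\Psi(4c|f(x)|)<\infty$. By convexity, the upper limit in \eqref{Leb} is at most $2\Psi(2c|f(x)-a_j|)$ for every $j$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take positive numbers $\eps_k<\Pi_\Psi$ tending to $\Pi_\Psi$, and put $f_0=0$. Suppose that a bounded function $f_{k-1}$ has been constructed. Apply Lemma \ref{Lbump} with $\eps_k$ and a number $\eta_k\le2^{-k}/(8\pi)$, to be restricted below. We get $r_k>1-1/k$ with $\lambda=\lambda(r_k)<1$, and a function $g$. Put
\[
n=[4\pi/\lambda]+1\le 8\pi/\lambda,\qquad \ell=2\pi/n\in[\lambda/4,\lambda/2],\qquad y_j=j\ell,\qquad z_j=y_j+\ell/2 .
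\]
The arcs $I_j=\{t:|t-y_j|\le\eta_k\lambda\}$, $0\le j<n$, have radius at most $\ell/4$. Their union $E_k$ has measure at most $16\pi\eta_k$. Let $F=f_{k-1}\ZI_{\ZT\setminus E_k}$. Choose $\sigma_j=\pm1$ so that $\sigma_j\big(\Phi_{r_k}(y_j,F)-\Phi_{r_k}(z_j,F)\big)\ge0$, and define
\[
f_k(t)=F(t)+\sum_{j=0}^{n-1}\sigma_jg(y_j-t).
\]
The $j$th term contributes $\sigma_j\eps_k$ to $\Phi_{r_k}(y_j,f_k)$. The distances from $y_j$ to the other arcs are at least $m\ell/4$, $m=1,2,\dots$, where each $m$ is used at most twice. The same is true of the distances from $z_j$ to all the arcs. Since $\sum_{1\le m\le4\pi/\ell}\varphi_{r_k}^*(m\ell/4)\le2C_\varphi/\ell$, we obtain
\begin{equation}\label{osc}
|\Phi_{r_k}(y_j,f_k)-\Phi_{r_k}(z_j,f_k)|\ge\eps_k-\frac{8C_\varphi\|g\|_1}{\ell}\ge\eps_k-96C_\varphi\eta_k .
\end{equation}
We also have
\[
\int\Psi(|f_k|)\le\int\Psi(|f_{k-1}|)+2^{-k},\qquad\|f_k-f_{k-1}\|_1\le8\pi\eta_k(2\|f_{k-1}\|_\infty+3).
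\]
So $\eta_k$ can be chosen in advance to ensure
\[
\|f_k-f_{k-1}\|_1\Big(1+\sum_{j<k}\|\varphi_{r_j}\|_\infty\Big)\le2^{-k}.
\]
Then $f_k$ converges in $L^1$ to a function $f$, and $\|\Phi_{r_k}(\cdot,f-f_k)\|_\infty\le2^{-k}$. As $\sum|E_k|<\infty$, the sequence $f_k(t)$ is eventually constant for almost every $t$. Hence $\int\Psi(|f|)\le1$ by Fatou's lemma. Every arc of length $2\lambda(r_k)$ contains a pair $y_j,z_j$, so \eqref{osc} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CLp}]
Take $\Psi(u)=u^p$. If $p=1$, then $\tPsi$ is $0$ on $[0,1]$ and $\infty$ elsewhere. If $1<p<\infty$, the expression under the limits in $\Pi_\Psi$ is a constant multiple of $(\delta\lambda\|\varphi_r\|_q^p)^{q-1}$. In both cases we get the stated condition.

For $p=\infty$ take $\Psi(u)=u$ on $[0,1]$ and $\Psi=\infty$ elsewhere, so that $\tPsi(s)=(s-1)_+$. It remains to note that
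\[
\int_{|t|\le\delta^2\lambda}|\varphi_r|-2\delta\le\int_\ZT\Big(|\varphi_r|-\frac1{\delta\lambda}\Big)_+\le\int_{|t|\le C_\varphi\delta\lambda}|\varphi_r| .\qedhere
\]
\end{proof}

\section{Fatou type theorems: the case of arbitrary regions}
In this section the AI is regular and $\Omega$ is any approach region. For $0<h\le\pi$ and $0<\alpha,\tau<1$ put $\mu_r(h)=\int_{-h}^h\varphi_r$, and let $S_\tau(\alpha,h)\subset\ZT$ be the union of the arcs $(\theta-h,\theta+h)$ for which
\begin{equation}\label{adm}
r>\tau,\qquad\theta\in\Omega(r),\qquad\mu_r(h)\ge\alpha .
\end{equation}
Define
\[
W_\tau(\alpha)=\sup_{0<h\le\pi}\frac{|S_\tau(\alpha,h)|}{2h}.
\]
This quantity is nonincreasing in $\tau$. Taking $h=\pi$ shows that it is at least $1$.

Let $f^\#$ denote the decreasing rearrangement of $|f|$. The space $L^{p,1}$ has the norm $\|f\|_{p,1}=\int_0^{2\pi}t^{1/p-1}f^\#(t)\,dt$.

\begin{theorem}\label{T3}
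Let $1<p<\infty$. Then $\Omega$ is a Fatou region for $L^{p,1}$ if and only if
\begin{equation}\label{Wp}
\sup_{0<\alpha<1}\alpha^pW_\tau(\alpha)<\infty\quad\text{for some }\tau<1 .
\end{equation}
If \eqref{Wp} fails, then some nonnegative $f\in L^{p,1}$ satisfies
\[
\limsup_{r\to1}\sup_{\theta\in\Omega(r)}\Phi_r(x+\theta,f)=\infty\quad\text{almost everywhere.}
\]
\end{theorem}

\begin{theorem}\label{T4}
$\Omega$ is a Fatou region for $L^\infty$ if and only if for each $\alpha\in(0,1)$ there is $\tau<1$ with $W_\tau(\alpha)<\infty$. If this fails, there is a measurable set $E$ such that, for almost every $x$, the integrals $\Phi_r(x+\theta,\ZI_E)$ have no limit as $r\to1$, $\theta\in\Omega(r)$.
\end{theorem}

Since $L^p(\ZT)\subset L^{s,1}(\ZT)\subset L^s(\ZT)$ for $1<s<p$, Theorem \ref{T3} has the following consequence.

\begin{corollary}\label{Ccrit}
Let $p_0\in[1,\infty]$ be the infimum of the $p>1$ satisfying \eqref{Wp}. Then $\Omega$ is a Fatou region for $L^p$ if $p>p_0$, and is not one if $1\le p<p_0$.
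\end{corollary}

Fix $\tau$ so close to $1$ that $\mu_r(\pi)\le2$ for $r>\tau$. Put
\[
Tf(x)=\sup_{r>\tau,\ \theta\in\Omega(r)}\Phi_r(x+\theta,|f|),\qquad
\cM_\alpha f(x)=\sup\frac1{2h}\int_{-h}^h|f(x+\theta+t)|\,dt,
\]
where the last supremum is over all $r,\theta,h$ satisfying \eqref{adm}. Both functions are lower semicontinuous. Inequality \eqref{NS} below is the Nagel--Stein inequality, and we prove it in the manner of Andersson and H.~Carlsson \cite{AC}.

\begin{lemma}\label{LNS}
For $s>0$ and $0<\alpha<1$ we have
\begin{gather}
|\{\cM_\alpha f>s\}|\le W_\tau(\alpha)\,|\{Mf>s\}|,\label{NS}\\
Tf\le8\sum_{j\ge1}2^{-j}\cM_{2^{-j}}f,\qquad Tf\le2\alpha\|f\|_\infty+4\cM_\alpha f.\label{dom}
\end{gather}
\end{lemma}
\begin{proof}
We may assume that the open set $\{Mf>s\}$ is not the whole circle. If $\cM_\alpha f(x)>s$, then for some $r,\theta,h$ satisfying \eqref{adm} the arc $(x+\theta-h,x+\theta+h)$ lies in a component $J=(a-H,a+H)$ of this set. Then $\mu_r(H)\ge\alpha$ and $|x+\theta-a|<H$. So $x$ belongs to $a-S_\tau(\alpha,H)$, a set of measure at most $W_\tau(\alpha)|J|$. Summing over the components gives \eqref{NS}.

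Since $\varphi_r^*$ is even and nonincreasing in $|t|$, there is a positive measure $\nu$ on $(0,\pi]$ such that
\[
\varphi_r^*(t)=\int\frac{\ZI_{(-h,h)}(t)}{2h}\,d\nu(h)\quad\text{a.e.}
\]
By regularity $\varphi_r^*(t)\le\varphi_r(t)+\varphi_r(-t)$, so $\nu((0,h])\le\int_{-h}^h\varphi_r^*\le2\mu_r(h)$. Therefore $\nu\{h:\mu_r(h)\le a\}\le2a$ for every $a\ge0$, and the total mass of $\nu$ is at most $4$.

Split the range of $h$ into the sets $\{\mu_r>1/2\}$ and $\{2^{-j}<\mu_r\le2^{1-j}\}$, $j\ge2$. This gives the first inequality in \eqref{dom}. Splitting it into $\{\mu_r\le\alpha\}$ and $\{\mu_r>\alpha\}$ gives the second.
\end{proof}

The next lemma uses random translations, as in \cite{Ste}. Here $\tau\in(0,1)$ is arbitrary.

\begin{lemma}\label{Ltr}
Let $W_\tau(\alpha)>B>0$ and $k\ge1$. There are a set $E$ with $|E|\le8\pi k/B$ and a finite family $\cF$ of pairs $(r,\theta)$, with $r>\tau$ and $\theta\in\Omega(r)$, such that
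\[
\max_{(r,\theta)\in\cF}\Phi_r(x+\theta,\ZI_E)\ge\alpha
\]
outside a set of measure at most $2\pi e^{-k}$.
\end{lemma}
\begin{proof}
Choose $h$ and a finite family $\cF$ satisfying \eqref{adm} so that the set $S=\bigcup_\cF(\theta-h,\theta+h)$ has measure greater than $2hB$. If $x\in a-S$, then $\Phi_r(x+\theta,\ZI_{(a-2h,a+2h)})\ge\alpha$ for some pair in $\cF$.

Take $n=\lceil2\pi k/|S|\rceil\le4\pi k/|S|$ independent uniformly distributed points $a_i\in\ZT$. The expected measure of $\ZT\setminus\bigcup_i(a_i-S)$ is $2\pi(1-|S|/2\pi)^n\le2\pi e^{-k}$. Fix points for which this bound holds, and let $E=\bigcup_i(a_i-2h,a_i+2h)$. Then $|E|\le4hn\le8\pi k/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $W_\tau(\alpha)\le B\alpha^{-p}$ for all $\alpha$. Write $\overline g(t)=t^{-1}\int_0^tg^\#$. We use three standard facts \cite{BS}: the map $g\mapsto\overline g(t)$ is subadditive, the maps $g\mapsto\overline g$ and $M$ are bounded in $L^{p,1}$, and continuous functions are dense in $L^{p,1}$.

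By \eqref{NS} we have $(\cM_\alpha f)^\#(t)\le(Mf)^\#(t\alpha^p/B)$. With $t_j=2^{-jp}t/B$, inequality \eqref{dom} yields
\begin{align*}
(Tf)^\#(t)\le\overline{Tf}(t)&\le8\sum_{j\ge1}2^{-j}\,\overline{Mf}(t_j)=8(B/t)^{1/p}\sum_{j\ge1}t_j^{1/p}\,\overline{Mf}(t_j)\\
&\le C_p(B/t)^{1/p}\int_0^{2\pi}s^{1/p-1}\,\overline{Mf}(s)\,ds\le C_p'(B/t)^{1/p}\|f\|_{p,1}.
\end{align*}
Thus $T$ is bounded from $L^{p,1}$ to weak $L^p$. Since \eqref{conv} holds everywhere for continuous functions, it holds almost everywhere for each $f\in L^{p,1}$.

If \eqref{Wp} fails, choose $\tau_k\to1$ and $\alpha_k$ with $W_{\tau_k}(\alpha_k)>(4^k/\alpha_k)^p$. Lemma \ref{Ltr} gives sets $E_k$ with $\|\ZI_{E_k}\|_{p,1}\le p(8\pi k)^{1/p}4^{-k}\alpha_k$. Hence $f=\sum_kk\alpha_k^{-1}\ZI_{E_k}$ belongs to $L^{p,1}$. By the Borel--Cantelli lemma it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
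Suppose that the condition holds and $|f|\le1$. Fix $\alpha$, and take $\tau$ close to $1$ with $W_\tau(\alpha)<\infty$. Let $g$ be continuous, with $|g|\le1$. By \eqref{dom}, the upper limit of the expression in \eqref{conv} is at most
\[
4\alpha+4\cM_\alpha(f-g)(x)+|f(x)-g(x)| .
\]
By \eqref{NS}, this exceeds $6\alpha$ on a set of measure at most $CW_\tau(\alpha)\alpha^{-1}\|f-g\|_1$. Letting $\|f-g\|_1\to0$ and then $\alpha\to0$ proves convergence.

Now suppose that, for some $\alpha$, we have $W_\tau(\alpha)=\infty$ for all $\tau$. Apply Lemma \ref{Ltr} successively with $\tau_k\to1$ to get $E_k$ and $\cF_k$. We may require that $|E_k|\le2^{-k}$, and that $|E_k|\,\|\varphi_r\|_\infty\le2^{-k}$ for all $r$ occurring in $\cF_1,\dots,\cF_{k-1}$. Let $G_0=\varnothing$, and put $G_k=G_{k-1}\cup E_k$ for odd $k$ and $G_k=G_{k-1}\setminus E_k$ for even $k$. Then $\ZI_{G_k}$ converges in $L^1$ to some $\ZI_E$, and
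\[
\|\Phi_r(\cdot,\ZI_E-\ZI_{G_k})\|_\infty\le2^{-k}\quad\text{for all $r$ occurring in }\cF_k .
\]
By the Borel--Cantelli lemma, for almost every $x$ the upper limit of $\Phi_r(x+\theta,\ZI_E)$ along $\Omega$ is at least $\alpha$, and the lower limit is at most $1-\alpha$. So the limit can be neither $0$ nor $1$.

On the other hand, if $r_n\to1$ and $\theta_n\in\Omega(r_n)$, then $\Phi_{r_n}(\cdot+\theta_n,\ZI_E)\to\ZI_E$ in $L^1$. A subsequence converges almost everywhere to $\ZI_E$, which takes only the values $0$ and $1$. Hence the limit along $\Omega$ exists almost nowhere.
\end{proof}

\section{The case $L^p$: absence of a geometric criterion}
Let $P_r$ be the Poisson kernel. In this section $\varphi_r=P_r^{1/2}/\|P_r^{1/2}\|_1$. This is an even regular AI, and
\begin{equation}\label{sq}
\varphi_r(t)\asymp\frac1{L(\rho+|t|)},\qquad|t|\le\pi,\quad\rho=1-r=e^{-L},\quad L\ge1 .
\end{equation}

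\begin{theorem}\label{T5}
Let $1\le p<\infty$. There exist an approach region $\Omega$ and a $C^1$ diffeomorphism $\omega$ of $\ZT$, with $\omega(0)=0$ and $\omega'(0)=1$, such that $\Omega$ is a Fatou region for $L^p$, while some nonnegative $f\in L^p(\ZT)$ satisfies
\[
\limsup_{r\to1}\sup_{\theta\in\Omega(r)}\Phi_r(x+\omega(\theta),f)=\infty\quad\text{for every }x\in\ZT .
\]
\end{theorem}

The regions $\Omega$ and $\omega(\Omega)$ have comparable covering numbers at all scales, and in particular comparable functions $W_\tau$. Thus no condition invariant under bi-Lipschitz changes of $\theta$ characterizes the Fatou regions for $L^p$. The condition of Theorem \ref{B} and all the criteria of Section 3 have this invariance.

The cross-sections of $\Omega$ will be built from random binary trees. For a fixed $f$, the vertices at which $f$ is large behave like a critical branching process, so they seldom form a long chain. A small displacement gives the two children of each vertex opposite parities. After it, a single function is large along a whole branch of every tree.

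The vertices of the binary tree of depth $N$ are the words $v$ in the letters $0,1$ of length $|v|\le N$. The leaves are the words of length $N$. We write $v\preceq z$ if $v$ is an initial segment of $z$. Given numbers $t_v$, $|v|\ge1$, we put
\[
\theta_z=\sum_{\varnothing\ne v\preceq z}t_v .
\]
The first lemma is a relative of Kolmogorov's estimate for the survival probability of a critical branching process. Below, $C$ and $c$ are positive constants depending only on $p$.

\begin{lemma}\label{Lbr}
Let the $t_v$ be independent random variables taking finitely many values, whose laws depend only on $|v|$. Fix sets $G_1,\dots,G_N\subset\ZR$, and mark a vertex $v\ne\varnothing$ if $\theta_v\in G_{|v|}$. Let $Z$ be the number of marked vertices, and $D$ the largest number of them on one branch. Then
\[
\PP(D\ge n)\le9n^{-2}\,\EE Z,\qquad n=1,2,\dots .
\]
\end{lemma}
\begin{proof}
Define $Z_v$ and $D_v$ in the same way for the subtree with root $v$, including $v$ itself. We show, by induction starting from the leaves, that the inequality holds for $Z_v$ and $D_v$ conditionally on any value of $\theta_v$. It is clear if $n=1$ or if $v$ is a leaf.

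Otherwise, let $n'=n-1$ if $v$ is marked and $n'=n$ if it is not. Given $\theta_v$, the subtrees at $v0$ and $v1$ are independent and identically distributed. Hence the conditional probabilities $a=\PP(D_v\ge n)$ and $b=\PP(D_{v0}\ge n')$ satisfy $a=2b-b^2$. It follows that $2b\ge a+a^2/4$. By the induction hypothesis, averaged over $t_{v0}$ and $t_{v1}$,
\[
\EE(Z_{v0}+Z_{v1})\ge\frac{(n')^2}9\cdot2b\ge\frac{(n')^2}9\Big(a+\frac{a^2}4\Big).
\]
This suffices if $v$ is not marked. If it is marked, the inequality $1+y^2/4\ge y$ with $y=(n-1)a/3$ gives
\[
\EE Z_v\ge1+\frac{(n-1)^2}9\Big(a+\frac{a^2}4\Big)\ge\frac{(n-1)^2+3(n-1)}9\,a\ge\frac{n^2}9\,a .\qedhere
\]
\end{proof}

In the next two lemmas the functions are defined on $\ZR$. Given numbers $\ell_0>\dots>\ell_N>0$, let $M_if(y)$ be the supremum of the means of $|f|$ over closed intervals $J\ni y$ with $|J|\ge\ell_i$. Put
\begin{equation}\label{Xv}
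X_v(x)=2^{-|v|/p}M_{|v|}f(x+\theta_v),\qquad1\le|v|\le N .
\end{equation}

\begin{lemma}\label{Lvit}
If $|\theta_z-\theta_v|\le\ell_{|v|}$ whenever $v\preceq z$, then
\[
|\{x:\max_vX_v(x)>s\}|\le11s^{-p}\|f\|_p^p .
\]
\end{lemma}
\begin{proof}
By H\"older's inequality we may assume that $p=1$. For $|J|\ge\ell_N$ let $i(J)$ be the least $i$ with $\ell_i\le|J|$. Call $J$ heavy if $\int_J|f|>2^{i(J)}s|J|$. Heavy intervals have bounded length. By Vitali's lemma there are disjoint heavy intervals $J_n$ such that each heavy $J$ satisfies $J\subset5J_n$ and $|J|\le2|J_n|$ for some $n$.

If $X_v(x)>s$, then $x+\theta_v$ lies in a heavy interval $J$ with $|J|\ge\ell_{|v|}$. Take the corresponding $J_n$, a leaf $z\succeq v$, and the vertex $v'\preceq z$ of length $i(J_n)$. Then
\[
|\theta_v-\theta_{v'}|\le\ell_{|v|}+\ell_{i(J_n)}\le3|J_n|,
\]
so $x\in11J_n-\theta_{v'}$. There are $2^{i(J_n)}$ vertices of length $i(J_n)$. Hence the measure in question is at most $11\sum_n2^{i(J_n)}|J_n|\le11\|f\|_1/s$.
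\end{proof}

\begin{lemma}\label{Lmain}
Let $1\le p<\infty$ and $0<\eps<1$. There exist numbers $\ell\ge1$ and $\kappa\ge1/\eps$, finite sets $\Theta_1,\dots,\Theta_m\subset[0,\ell)$, functions $w_j:\Theta_j\to[0,\eps\ell]$ with Lipschitz constant at most $\eps$, and a function $g\ge0$ supported in $[-\ell,7\ell]$, such that the operator
\[
Kf(y)=\int_{-\ell}^\ell\frac{|f(y+t)|}{1+|t|}\,dt
\]
has the following properties.

{\rm(a)} For all $f\in L^p(\ZR)$ and $s>0$,
\[
\frac1m\sum_{j=1}^m\Big|\Big\{x:\max_{\theta\in\Theta_j}Kf(x+\theta)>s\Big\}\Big|\le\eps^2\kappa\,s^{-p}\|f\|_p^p .
\]

{\rm(b)} We have $\|g\|_p^p\le\ell/\kappa$ and, for all $j$ and all $x\in[0,4\ell]$,
\[
\max_{\theta\in\Theta_j}Kg(x+\theta+w_j(\theta))\ge1 .
\]
\end{lemma}
\begin{proof}
We shall choose a large depth $N$, and after it a large number $H$. Put
\[
d_i=\lceil H2^{-i/p}\rceil,\qquad\ell_N=1,\qquad u_i=2^{d_i}\ell_i,\qquad\ell_{i-1}=2^{d_i}u_i\qquad(1\le i\le N),
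\]
and $\ell=\ell_0$. We require $H$ to be so large that
\begin{equation}\label{dlarge}
2^{d_i}\ge2^{N+7}/\eps,\qquad d_i\le2H2^{-i/p}\qquad(1\le i\le N).
\end{equation}
Let the $t_v$ be independent, with $t_v$ uniformly distributed on $\{0,\ell_i,2\ell_i,\dots,\ell_{i-1}-\ell_i\}$ when $|v|=i$. Then
\begin{equation}\label{nest}
0\le\theta_z-\theta_v<\ell_{|v|}\quad\text{for }v\preceq z .
\end{equation}
Put $A=N$ if $p=1$, and $A=1$ if $p>1$. In the rest of the proof $z$ denotes a leaf.

\emph{Step 1: the estimate for a random tree.}
The value $Kf(y)$ is at most $4$ times the sum of the means of $|f|$ over the intervals $[y-2^j,y+2^j]$, $2\le2^j\le\ell$. Take $y=x+\theta_z$. There are $2d_i$ values of $j$ with $\ell_i<2^j\le\ell_{i-1}$. For these, by \eqref{nest}, the interval contains $x+\theta_v$, where $v\preceq z$ and $|v|=i$. So, in the notation \eqref{Xv},
\begin{equation}\label{KX}
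Kf(x+\theta_z)\le16H\sum_{\varnothing\ne v\preceq z}X_v(x).
\end{equation}
Mark $v$ if $X_v(x)>s$, and denote the quantities of Lemma \ref{Lbr} by $Z(x,s)$ and $D(x,s)$. For every realization of the tree,
\[
\int_\ZR Z(x,s)\,dx\le\sum_{i=1}^N2^i\,|\{Mf>2^{i/p}s\}|\le CAs^{-p}\|f\|_p^p .
\]
Here we used the weak type of $M$ for $p=1$, and its strong type for $p>1$. Applying Lemma \ref{Lbr} for each $x$, and Lemma \ref{Lvit} for each realization, we get
\begin{equation}\label{Dn}
\EE\,|\{x:D(x,s)\ge n\}|\le C\min\{1,An^{-2}\}\,s^{-p}\|f\|_p^p .
\end{equation}

Let $Q=\lceil\log_2N\rceil$, and suppose that $D(x,2^{-j})<2^j$ for $j=0,\dots,Q$. Then $X_v(x)\le1$ for all $v$, and hence
\[
X_v(x)\le2^{-Q}+\sum_{j=1}^Q2^{-j}\,\ZI_{\{X_v>2^{-j}\}}(x).
\]
So every sum in \eqref{KX} is at most $Q+1$. By \eqref{Dn} and homogeneity in $f$,
\begin{equation}\label{up}
\EE\,\big|\{x:\max_zKf(x+\theta_z)>s\}\big|\le CB(Q+1)^pH^ps^{-p}\|f\|_p^p,
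\end{equation}
where $B=\sum_{j=0}^Q2^{jp}\min\{1,A4^{-j}\}$. We have $B\le C\sqrt N$ if $p=1$, and $B\le C(Q+1)N^{\max\{p-2,0\}}$ if $p>1$. In both cases
\begin{equation}\label{gain}
B(Q+1)^p=o(AN^{p-1})\quad\text{as }N\to\infty .
\end{equation}

\emph{Step 2: the displacement.}
Call a realization separated if $|t_{v0}-t_{v1}|\ge2^{-N-3}\ell_{|v|}$ whenever $|v|<N$. For a single $v$ this fails with probability at most $3\cdot2^{-N-3}$. So at least half of the realizations, which are equally probable, are separated. Let $\Theta_1,\dots,\Theta_m$ be the sets $\{\theta_z\}$ arising from the separated realizations. The average in (a) is then at most twice the left side of \eqref{up}.

Fix a separated realization. If $|v|=i$ and $b$ is the last letter of $v$, let $t_v'$ be the least element of $u_i(b+2\ZZ)$ that is not smaller than $t_v$. Thus $0\le t_v'-t_v<2u_i$. Define $\theta_v'$ from the numbers $t_v'$, and put
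\[
w_j(\theta_z)=\theta_z'-\theta_z\in[0,4u_1]\subset[0,\eps\ell].
\]
Suppose that the longest common initial segment of two distinct leaves $z,\tilde z$ has length $i-1$. By \eqref{dlarge} and \eqref{nest},
\begin{gather*}
|\theta_z-\theta_{\tilde z}|\ge2^{-N-3}\ell_{i-1}-\ell_i\ge2^{-N-4}\ell_{i-1},\\
|(\theta_z'-\theta_z)-(\theta_{\tilde z}'-\theta_{\tilde z})|\le4u_i\le\eps2^{-N-4}\ell_{i-1}.
\end{gather*}
Hence $w_j$ is well defined and has Lipschitz constant at most $\eps$.

\emph{Step 3: the function $g$.}
Put
\[
F_i=[0,u_i+2\ell_i)+2u_i\ZZ,\qquad E_i=F_1\cap\dots\cap F_i .
\]
These sets do not depend on the realization. Given $x\in\ZR$, we can choose the letters of a leaf $z$ one after another so that
\[
x+\theta_v'\in[0,u_i)+2u_i\ZZ\quad\text{for }v\preceq z,\ |v|=i\ge1 .
\]
This is possible because the two available increments differ by $u_i$ modulo $2u_i$. Since $0\le\theta_z'-\theta_v'<2\ell_i$, it follows that
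\begin{equation}\label{hit}
x+\theta_z'\in E_N .
\end{equation}

Call the intervals $[n\ell_i,(n+1)\ell_i)$, $n\in\ZZ$, $i$-cells. The set $F_i$ is a union of $i$-cells and its period divides $\ell_{i-1}$. It fills the fraction $\frac12+2^{-d_i}$ of every $(i-1)$-cell. Using \eqref{dlarge}, we see that
\begin{itemize}
\item $E_i$ is a union of intervals, each made up of $2^{d_i}+2$ $i$-cells;
\item $E_i$ fills at most the fraction $2^{1-i}$ of every $0$-cell;
\item $E_N$ fills at least the fraction $2^{i-N}$ of every $i$-cell contained in $E_i$.
\end{itemize}
Let $g_0=2^N\ZI_{E_N}$ if $p=1$, and $g_0=\max_i2^{i/p}\ZI_{E_i}$ if $p>1$. The mean of $g_0^p$ over a $0$-cell is at most $2N/A$. The mean of $g_0$ over an $i$-cell contained in $E_i$ is at least $2^{i/p}$.

Let $y\in E_N$ and $1\le i\le N$. On one side of the $i$-cell containing $y$, the next $2^{d_i-1}$ $i$-cells all lie in $E_i$. The points of the $n$th of them are at distance between $(n-1)\ell_i$ and $(n+1)\ell_i$ from $y$. Therefore
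\[
\int_{\ell_i\le|t|\le u_i}\frac{g_0(y+t)}{1+|t|}\,dt\ge2^{i/p}\sum_{n=2}^{2^{d_i-1}}\frac1{n+2}\ge c\,2^{i/p}d_i\ge cH .
\]
These ranges of integration are disjoint, so $Kg_0\ge cNH$ on $E_N$. With this constant $c$, put
\[
g=(cNH)^{-1}g_0\,\ZI_{[-\ell,7\ell)},\qquad\kappa=c^pAN^{p-1}H^p/16 .
\]
Then $\|g\|_p^p\le\ell/\kappa$. If $x\in[0,4\ell]$, then $x+\theta_z'\in[0,6\ell)$, so \eqref{hit} gives (b).

By \eqref{up} and \eqref{gain}, property (a) holds once $N$ is large, and this choice of $N$ does not depend on $H$. Finally we take $H$ so large that \eqref{dlarge} holds and $\kappa\ge1/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
For each $k\ge1$ apply Lemma \ref{Lmain} with $\eps=\eps_k=2^{-k-1}$. We omit the index $k$ from the objects it provides. Put
\[
L=(\eps\kappa m)^{1/p}\ge m^{1/p},\qquad\rho=e^{-L},\qquad r_k=1-\rho,\qquad\lambda_k=4m\ell\rho .
\]
By repeating the list $\Theta_1,\dots,\Theta_m$ we can make $m$ as large as we wish, without changing $\ell$, $\kappa$ or $g$. So, starting from $r_0=0$ and $\lambda_0=1$, we may arrange that
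\[
r_k>r_{k-1},\qquad L\ge k\,(1+\log(1+\ell)),\qquad\lambda_k<\lambda_{k-1}/8 .
\]
Define
\[
\Omega(r_k)=\big\{\rho\,(4\ell(m+j)+\theta):\ \theta\in\Theta_j,\ 1\le j\le m\big\}\subset(\lambda_k,3\lambda_k),
\]
and let $\Omega(r)=\{0\}$ for all other $r$.

\emph{The diffeomorphism.}
Let $w$ take the value $\rho w_j(\theta)$ at the point $\rho(4\ell(m+j)+\theta)$, and the value $0$ at $\lambda_k/2$ and $4\lambda_k$. On this finite set $w$ has Lipschitz constant at most $\eps_k$. Indeed, points coming from different $j$ are at least $3\ell\rho$ apart, and the two added points are at least $2\ell\rho$ from the others.

Between consecutive points interpolate by the cubic polynomial whose derivative vanishes at both ends. Then $|w'|\le3\eps_k/2<1$ on $[\lambda_k/2,4\lambda_k]$. These intervals are disjoint, and we put $w=0$ outside them. Since $\eps_k\to0$, we have $w\in C^1$ and $w(0)=w'(0)=0$. So $\omega(\theta)=\theta+w(\theta)$ is a $C^1$ diffeomorphism with $\omega(0)=0$ and $\omega'(0)=1$.

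\emph{Convergence along $\Omega$.}
For $r=r_k$ put $\psi_r=\varphi_r\ZI_{\{|t|>\ell\rho\}}$ and $\lambda(r)=3\lambda_k$. For other $r$ put $\psi_r=\varphi_r$ and $\lambda(r)=1-r$. By \eqref{sq} the mass removed from $\varphi_{r_k}$ is at most $C\log(1+\ell)/L\le C/k$, so $\{\psi_r\}$ is an AI. Also by \eqref{sq},
\[
\lambda(r_k)\|\psi_{r_k}\|_q^p\le\frac{C\lambda_k}{L^p\ell\rho}=\frac{4C}{\eps\kappa}\le4C,
\]
and $(1-r)\|\varphi_r\|_q^p$ is bounded. By Corollary \ref{CLp}, $\Omega$ is a Fatou region for $L^p$ with respect to $\{\psi_r\}$.

It remains to show that, for $f\in L^p(\ZT)$,
\[
R_kf(x)=\max_{\theta\in\Omega(r_k)}\int_{|t|\le\ell\rho}\varphi_{r_k}(t)|f(x+\theta-t)|\,dt\to0\quad\text{a.e.}
\]
Let $F(t)=f(\rho t)$ for $|t|\le2\pi/\rho$, and $F=0$ elsewhere on $\ZR$. Then $\|F\|_p^p=2\|f\|_p^p/\rho$. For $|x|\le\pi$ the last integral is at most $CL^{-1}KF((x+\theta)/\rho)$. Property (a) therefore gives
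\[
|\{R_kf>s\}|\le C\rho\,m\,\eps^2\kappa\,(Ls)^{-p}\|F\|_p^p=2C\eps_k\,s^{-p}\|f\|_p^p .
\]
The right side is summable in $k$ for each $s>0$, and the Borel--Cantelli lemma applies.

\emph{Divergence along $\omega(\Omega)$.}
Regard $g_k(t)=Lg(t/\rho)$ as a function on $\ZT$. Then
\[
\|g_k\|_p^p\le L^p\rho\ell/\kappa=\eps_k\lambda_k/4 .
\]
Let $x=\rho(\xi-4\ell(m+j))$, where $\xi\in[0,4\ell]$ and $1\le j\le m$. The set $x+\omega(\Omega(r_k))$ contains all the points $\rho(\xi+\theta+w_j(\theta))$, $\theta\in\Theta_j$. By \eqref{sq} and property (b),
\begin{equation}\label{low}
\max_{\theta\in\Omega(r_k)}\Phi_{r_k}(x+\omega(\theta),g_k)\ge c .
\end{equation}
Such points $x$ fill the arc $[-2\lambda_k,-\lambda_k]$. At most $4\pi/\lambda_k$ translates of this arc cover $\ZT$. Let $f_k$ be the maximum of the corresponding translates of $g_k$. Then $\|f_k\|_p^p\le\pi\eps_k$, and \eqref{low} holds with $f_k$ in place of $g_k$ for every $x\in\ZT$. The function $f=\sum_kkf_k$ belongs to $L^p$ and has the required property.
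\end{proof}

\section{Final remarks}
For the Poisson kernel $\mu_r(h)\asymp\min\{1,h/(1-r)\}$, so that $W_\tau(\alpha)\le C\alpha^{-1}W_\tau(1/2)$. The conditions of Theorems \ref{T3} and \ref{T4} then both reduce to the condition of Nagel and Stein. For the square root of the Poisson kernel and $p>1$, the region $\omega(\Omega)$ of Theorem \ref{T5} satisfies \eqref{Wp}, because $\Omega$ does. It is thus a Fatou region for $L^{p,1}$ and not for $L^p$. So both convergence and divergence occur at the critical exponent of Corollary \ref{Ccrit}.

Sections 3 and 4 assume regular kernels, and we have no criterion for arbitrary regions without this assumption. Nor do we offer a non-geometric description of the Fatou regions for $L^p$ at the critical exponent. Theorem \ref{T5} shows that such a description must be sensitive to more than the metric structure of the sets $\Omega(r)$.

We close with two applications. The first comes from Theorems \ref{T1} and \ref{T2} with $\Psi(u)=(1+u)\log(1+u)-u$. In this case $\tPsi(s)=e^s-1-s$, and $\tPsi(\eta s)\le\eta^2\tPsi(s)$ for $\eta\le1$.

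\begin{corollary}
For any AI, almost everywhere $\lambda(r)$-convergence holds for all $f\in L\log L$ if and only if, for some $\delta>0$,
\[
\int_\ZT\big(e^{\delta\lambda(r)|\varphi_r(t)|}-1\big)\,dt=O(\lambda(r))\quad\text{as }r\to1 .
\]
\end{corollary}

The second is a theorem of Littlewood type. In \cite{KS2} divergence at every point is proved, for a wider class of positive kernels, when the limit in \eqref{Lit} exceeds $1/2$. For regular kernels and almost every point, any positive value is enough.

\begin{corollary}
Let the AI be regular, and let $\lambda(r)\to0$ be positive and continuous. If
\begin{equation}\label{Lit}
\lim_{\delta\to0}\liminf_{r\to1}\int_{-\delta\lambda(r)}^{\delta\lambda(r)}\varphi_r(t)\,dt>0,
\end{equation}
then there is a set $E$ such that $\lim_{r\to1}\Phi_r(x+\lambda(r),\ZI_E)$ exists for almost no $x$.
\end{corollary}
\begin{proof}
Take $\Omega(r)=\{\lambda(r)\}$ and a positive $\alpha$ smaller than the limit in \eqref{Lit}. Given $\delta\in(0,1)$, for all $\tau$ close to $1$ we have $\mu_r(\delta\lambda(r))\ge\alpha$ when $r>\tau$, and $\Lambda=\sup_{r>\tau}\lambda(r)<\pi$. By continuity $S_\tau(\alpha,\delta\Lambda)\supset(0,\Lambda)$, so $W_\tau(\alpha)\ge1/(2\delta)$. Since $W_\tau$ is nonincreasing in $\tau$, it follows that $W_\tau(\alpha)=\infty$ for every $\tau$. Theorem \ref{T4} now applies.
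\end{proof}

\end{document}
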